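\documentclass[aps,pra,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact master equation and its solution for an oscillator entangled with its heat bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hu-Paz-Zhang equation and its exact solution presuppose that oscillator and bath start out uncorrelated. For the entangled states produced by acting on the oscillator in equilibrium, it is known that no master equation for the oscillator alone is independent of the preparation. We show that such an equation exists once a single further oscillator, the mode that purifies the first, is retained. The equation is exact, closed and local in time. It holds at any coupling strength and temperature, for any linear passive bath with a finite memory function. Its general solution is obtained in closed form and is completely positive. The added oscillator is necessary. For a generic continuous bath the coefficients are finite at all times. For every bath they become so after at most two more fixed oscillators are added, and we determine how many are needed. As applications we find a necessary and sufficient condition for all preparations to have lost their Wigner negativity, and translation invariant master equations for a free particle. One of these is finite and of Lindblad form for a strictly Ohmic bath at zero temperature.
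\end{abstract}

\maketitle

\section{Introduction}

The Hu-Paz-Zhang equation governs the reduced state of a harmonic oscillator coupled, with any strength, to a linear passive heat bath. For the Wigner function it reads
\begin{equation}
\frac{\partial W}{\partial t}=-\frac{p}{m}\frac{\partial W}{\partial q}
+m\Omega^{2}q\frac{\partial W}{\partial p}
+2\Gamma\frac{\partial (pW)}{\partial p}
+\hbar m\Gamma h\frac{\partial^{2}W}{\partial p^{2}}
+\hbar\Gamma f\frac{\partial^{2}W}{\partial q\,\partial p},
\label{1.1}
\end{equation}
where $\Omega^2$, $\Gamma$, $h$ and $f$ depend on time \cite{haake,hpz,halliwell}. Ford and O'Connell \cite{fo} solved it for an arbitrary initial Wigner function. Fleming, Roura and Hu \cite{frh} later corrected the diffusion coefficients for baths with memory and extended the solution to several oscillators. All of this work assumes that at $t=0$ the oscillator is uncorrelated with the bath. Ford and O'Connell showed what the assumption costs: in an Ohmic bath a wave packet at once acquires infinite width, and a free particle drifts toward the origin. They concluded that a particle entangled with its bath from the start is beyond the reach of master equations \cite{fo,fo05}.

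Other work points the same way. The natural entangled states are those obtained from the equilibrium state of the whole system by an operation on the particle. Grabert, Schramm and Ingold \cite{gsi} expressed the later state of the particle as an integral over a function describing that operation. Karrlein and Grabert \cite{kg} showed that this evolution has no generator independent of the preparation, although special preparations have generators of their own. D\'avila Romero and Paz \cite{rp} found an equation whose inhomogeneous terms lead to a hierarchy of further equations. The recent exact equation of D'Abbruzzo, Giovannetti and Cavina \cite{dgc} admits initial correlations, but the total state must be Gaussian and the coefficients depend on it. General treatments of initial correlations use a map on the set of preparations \cite{modi} or a family of dynamical maps \cite{phw}.

Our first purpose is to remove the assumption while keeping a single closed master equation. This can be done by retaining, along with the particle, one fixed oscillator, which we call its partner. The density matrix of the pair obeys one equation for all preparations, Gaussian or not. The coefficients involve only the equilibrium position correlation, and the solution is a completely positive map. Our second purpose is to find how many oscillators such a description needs. One partner is always necessary. For a generic continuous bath it suffices for all times, whereas the coefficients of (\ref{1.1}) can have infinitely many poles that survive small changes of the bath. In the remaining cases at most two more oscillators are required.

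Several ingredients are borrowed. A thermal state is represented as a vacuum in the manner of Araki and Woods \cite{aw}. That one mode of a pure Gaussian state is purified by a single other mode is known from Botero and Reznik \cite{br}, and the name partner comes from Ref.~\cite{hsu}. The two complex coefficients of our equation occur in an equation for equilibrium correlation functions due to Schramm, Jung and Grabert \cite{sjg,kg}. Our solution, once the partner is traced out, describes the same evolution as that of Ref.~\cite{gsi}, and we claim no novelty for that marginal. What we add is the closed equation for the state of the pair, the count of oscillators, and their consequences. Auxiliary oscillators also appear in pseudomode methods \cite{pseudo}, but there they imitate the bath, and their number depends on its spectrum and on the accuracy sought.

The paper is arranged as follows. Section II describes the model, the prepared states and the partner. The master equation, (\ref{3.5}) or explicitly (\ref{3.7}), is derived in Section III, and its general solution (\ref{4.1}) in Section IV. Section V determines the number of oscillators, with two proofs deferred to the Appendix. In Section VI we obtain the decoherence criterion (\ref{6.1}) and treat the free particle. Section VII contains some remarks on the scope of the results.

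\section{The Langevin equation}

\subsection{Stationary process}

We use the independent oscillator model \cite{flo88},
\begin{equation}
H=\frac{p^{2}}{2m}+\frac12Kx^{2}+\sum_{j}\Big\{\frac{p_{j}^{2}}{2m_{j}}+\frac12m_{j}\omega_{j}^{2}(q_{j}-x)^{2}\Big\},
\label{2.1}
\end{equation}
where the sum may be replaced by an integral over positive frequencies. Elimination of the bath gives the Langevin equation
\begin{equation}
m\ddot x+\int_0^t dt'\,\mu(t-t')\dot x(t')+Kx=F(t)-\mu(t)x(0),
\label{2.2}
\end{equation}
with $\mu(t)=\sum_jm_j\omega_j^2\cos\omega_jt$ and with $F$ linear in the initial bath variables. Until Section VI\,B we assume only that
\begin{equation}
K>0,\qquad 0<\mu(0)<\infty,\qquad T\ge0 .
\label{2.3}
\end{equation}
With $\tilde\mu(z)=\int_0^\infty dt\,\mu(t)e^{izt}$, the response function has the normal mode expansion
\begin{equation}
\alpha(z)=\frac1{-mz^2-iz\tilde\mu(z)+K}=\frac1m\int\frac{dw(\omega)}{\omega^2-z^2},
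\label{2.4}
\end{equation}
where $w$ is a probability measure on $\omega>0$. We denote averages over $w$ by a bar. Small and large imaginary $z$ give
\begin{equation}
\overline{\omega^{-2}}=\frac mK,\qquad \overline{\omega^{2}}=\frac{K+\mu(0)}m .
\label{2.5}
\end{equation}
The product of these exceeds unity, so $w$ is not concentrated at one frequency.

In the equilibrium state $\rho_{\rm eq}$ of (\ref{2.1}), $x(t)$ is a stationary Gaussian operator process. Angular brackets will denote averages in this state. The correlation is
\begin{equation}
c(t)=\langle x(t)x(0)\rangle=S(t)-\frac{i\hbar}2G(t),\qquad
mS=\overline{\varepsilon\,\omega^{-2}\cos\omega t},\qquad
mG=\overline{\omega^{-1}\sin\omega t},
\label{2.6}
\end{equation}
where $\varepsilon(\omega)=\frac12\hbar\omega\coth(\hbar\omega/2kT)$. For $t\ge0$, $G$ is the Green function of (\ref{2.2}). By (\ref{2.5}), $c$ has three continuous derivatives. We can also write $c(t)=\int e^{-i\omega t}d\nu(\omega)$, where the positive measure $\nu$ gives the frequencies $\pm\omega$ the weights $(\hbar/4m\omega)[\coth(\hbar\omega/2kT)\pm1]\,dw$.

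Let ${\cal K}=L^2(\nu)$, with scalar product $(f,g)$ antilinear in $f$. On the Fock space of ${\cal K}$ we have
\begin{equation}
[a(f),a^\dagger(g)]=(f,g),\qquad \phi(f)=a(f)+a^\dagger(f),\qquad
\langle0|e^{i\phi(f)}|0\rangle=e^{-(f,f)/2}.
\label{2.7}
\end{equation}
Put $e_1=1$ and $e_2=im\omega$, and let $U_t$ be multiplication by $e^{i\omega t}$. Then
\begin{equation}
x(t)=\phi(U_te_1),\qquad p(t)=m\dot x(t)=\phi(U_te_2)
\label{2.8}
\end{equation}
is, in the vacuum, a Gaussian process with correlation (\ref{2.6}). It therefore reproduces all commutators and all equilibrium averages of the particle variables. At $T=0$ the modes of ${\cal K}$ are normal modes of (\ref{2.1}). At $T>0$ the negative frequencies describe the usual thermofield copy.

We shall need the matrix $C_{ab}(t)=(U_te_a,e_b)$ and its initial value,
\begin{equation}
{\bf C}(t)=\begin{pmatrix}c&-m\dot c\\ m\dot c&-m^2\ddot c\end{pmatrix},\qquad
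{\bf C}_0=\begin{pmatrix}\langle x^2\rangle&i\hbar/2\\-i\hbar/2&\langle p^2\rangle\end{pmatrix}.
\label{2.9}
\end{equation}
Since $\nu$ is not concentrated at one frequency, $e_1$ and $e_2$ are linearly independent and ${\bf C}_0$ is positive definite.

\subsection{Prepared states and the partner oscillator}

At $t=0$ an operation is performed on the particle alone, so that
\begin{equation}
\rho_{\rm eq}\longrightarrow\sum_jO_j\rho_{\rm eq}O_j^\dagger,\qquad \sum_j\langle O_j^\dagger O_j\rangle=1 .
\label{2.10}
\end{equation}
The $O_j$ are arbitrary bounded operators of the particle. This covers all measurements, with or without selection of the outcome, all unitary kicks, and the replacement of the state of the particle by any other. Later averages are $\langle Z\rangle_{\rm pr}=\sum_j\langle O_j^\dagger ZO_j\rangle$. For any function $Z$ of the process $x(t)$ they can be evaluated with (\ref{2.8}).

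Let $E$ be the \emph{complex} span of $e_1$ and $e_2$, and let $A_a=a(e_a)$. The Fock space of $E$ is that of two oscillators. One is the particle, since $x=A_1+A_1^\dagger$ and $p=A_2+A_2^\dagger$. The other is the partner, whose coordinate $\tilde x$ and momentum $\tilde p$ are defined by
\begin{equation}
A_1=\frac x2+\frac{i\langle x^2\rangle}\hbar(p+\theta\tilde p),\qquad
A_2=\frac p2-\frac{i\langle p^2\rangle}\hbar(x-\theta\tilde x),\qquad
\theta^2=1-\frac{\hbar^2}{4\langle x^2\rangle\langle p^2\rangle}.
\label{2.11}
\end{equation}
Here $0<\theta<1$ because ${\bf C}_0$ is positive definite. Substitution shows that the canonical commutation relations for two independent oscillators are equivalent to $[A_1,A_2]=0$ and $[A_a,A_b^\dagger]=({\bf C}_0)_{ab}$.

To find the vacuum of the pair, write $x=\ell(b+b^\dagger)$ and $p=\hbar(b-b^\dagger)/2i\ell$ with $\ell^2=\frac\hbar2\sqrt{\langle x^2\rangle/\langle p^2\rangle}$, and likewise for the partner. Define $0<\lambda<1$ by $\theta=2\lambda/(1+\lambda^2)$. Then $A_1$ and $A_2$ are linear combinations of $b-\lambda\tilde b^\dagger$ and $\tilde b-\lambda b^\dagger$. The state they annihilate is
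\begin{equation}
|\Psi\rangle=\sqrt{1-\lambda^2}\sum_{n=0}^\infty\lambda^n|n\rangle\otimes|n\rangle .
\label{2.12}
\end{equation}

The Fock space of ${\cal K}$ is the tensor product of those of $E$ and its orthogonal complement, and $|0\rangle=|\Psi\rangle\otimes|0_\perp\rangle$. The $O_j$ act on the first factor only. Hence every prepared state has the form
\begin{equation}
\rho(0)\otimes|0_\perp\rangle\langle0_\perp|,\qquad
\rho(0)=\sum_jO_j|\Psi\rangle\langle\Psi|O_j^\dagger .
\label{2.13}
\end{equation}
Thus the pair is uncorrelated with everything else, and the state of everything else does not depend on the preparation. Moreover, no coefficient in (\ref{2.12}) vanishes. Every finite superposition of number states of the pair can therefore be prepared with a single $O_j$ of finite rank, and the preparable $\rho(0)$ are dense among all states of the pair.

\subsection{The initial value problem}

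Let $\rho(t)$ be the reduced density matrix of the pair. For $\eta\in\mathbb C^2$ write $\eta\cdot e=\eta_1e_1+\eta_2e_2$. The characteristic function of $\rho(t)$, which is the Fourier transform of its Wigner function, is
\begin{equation}
\chi(\eta;t)={\rm Tr}\{\rho(t)e^{i\phi(\eta\cdot e)}\}=\langle e^{i\phi(U_t\,\eta\cdot e)}\rangle_{\rm pr}.
\label{2.14}
\end{equation}
Decompose $U_t\,\eta\cdot e=\eta'\cdot e+f_\perp$, with $f_\perp$ orthogonal to $E$. Taking scalar products with $e_1$ and $e_2$ gives ${\bf C}_0\eta'={\bf C}(t)^\dagger\eta$. With the definitions
\begin{equation}
{\bf u}(t)={\bf C}(t){\bf C}_0^{-1},\qquad
{\bf M}(t)={\bf u}{\bf C}_0{\bf u}^\dagger={\bf C}(t){\bf C}_0^{-1}{\bf C}(t)^\dagger ,
\label{2.15}
\end{equation}
we have $\eta'={\bf u}^\dagger\eta$. Since $U_t$ is unitary, $(f_\perp,f_\perp)=\eta^\dagger({\bf C}_0-{\bf M})\eta$. The exponential in (\ref{2.14}) is the product of $e^{i\phi(\eta'\cdot e)}$, which acts on the pair, and $e^{i\phi(f_\perp)}$, which acts on the rest. By (\ref{2.7}) and (\ref{2.13}), the function $N=\chi\exp\{\frac12\eta^\dagger{\bf C}_0\eta\}$ therefore satisfies
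\begin{equation}
N(\eta;t)=N({\bf u}(t)^\dagger\eta;0).
\label{2.16}
\end{equation}
Only bounded operators have been averaged, so no moment of $\rho(0)$ need be finite.

\section{The time-dependent master equation}

The determinant of ${\bf C}(t)$ is $m^2\Delta(t)$, where
\begin{equation}
\Delta=\dot c^{\,2}-c\,\ddot c,\qquad \Delta(0)>0 .
\label{3.1}
\end{equation}
Wherever $\Delta\neq0$ we have $\dot{\bf u}={\bf\Lambda}{\bf u}$, with the continuous matrix
\begin{equation}
{\bf\Lambda}(t)=\dot{\bf C}(t){\bf C}(t)^{-1}.
\label{3.2}
\end{equation}
Differentiating (\ref{2.16}) and using $\dot{\bf u}^\dagger={\bf u}^\dagger{\bf\Lambda}^\dagger$, we obtain an equation from which the preparation has disappeared,
\begin{equation}
\frac{\partial N}{\partial t}=\sum_{a,b}\Big(\Lambda_{ab}\,\eta_a^*\frac{\partial}{\partial\eta_b^*}
+\Lambda_{ab}^*\,\eta_a\frac{\partial}{\partial\eta_b}\Big)N .
\label{3.3}
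\end{equation}
If $N$ is only continuous, this holds in the sense of distributions.

To put it in operator form, note that $N={\rm Tr}\{{\cal E}\rho\}$, where ${\cal E}=e^{i\eta\cdot A^\dagger}e^{i\eta^*\cdot A}$ is the normally ordered exponential. Introduce $D_a=\sum_b({\bf C}_0^{-1})_{ab}A_b$, so that $[A_a,D_b^\dagger]=\delta_{ab}$. Then $[{\cal E},D_a^\dagger]=i\eta_a^*{\cal E}$ and ${\cal E}A_b=-i\,\partial{\cal E}/\partial\eta_b^*$, whence
\begin{equation}
{\rm Tr}\{{\cal E}\,[D_a^\dagger,A_b\rho]\}=\eta_a^*\frac{\partial N}{\partial\eta_b^*},\qquad
{\rm Tr}\{{\cal E}\,[\rho A_b^\dagger,D_a]\}=\eta_a\frac{\partial N}{\partial\eta_b}.
\label{3.4}
\end{equation}
The second relation follows in the same way from $[D_a,{\cal E}]=i\eta_a{\cal E}$ and $A_b^\dagger{\cal E}=-i\,\partial{\cal E}/\partial\eta_b$. Thus (\ref{3.3}) is the master equation
\begin{equation}
\dot\rho=\sum_{a,b}\Lambda_{ab}(t)\,[D_a^\dagger,A_b\rho]+{\rm h.c.}
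\label{3.5}
\end{equation}

The matrix ${\bf\Lambda}$ is easily found. The second row of ${\bf C}$ is $m$ times the derivative of the first, so the first row of ${\bf\Lambda}$ is $(0,1/m)$. Call its second row $(-m\Omega_c^2,-2\Gamma_c)$. Then $\dot{\bf C}={\bf\Lambda C}$ states that both $y=c$ and $y=\dot c$ satisfy $\ddot y+2\Gamma_c\dot y+\Omega_c^2y=0$, so that
\begin{equation}
2\Gamma_c=\frac{c\,\dddot c-\dot c\,\ddot c}{\dot c^{\,2}-c\,\ddot c},\qquad
\Omega_c^2=\frac{\ddot c^{\,2}-\dot c\,\dddot c}{\dot c^{\,2}-c\,\ddot c}.
\label{3.6}
\end{equation}
We arrive at our central result: \emph{for every preparation (\ref{2.10}), the particle and its partner obey}
\begin{equation}
\dot\rho=\frac1m[D_1^\dagger,A_2\rho]-\big[D_2^\dagger,\big(m\Omega_c^2(t)A_1+2\Gamma_c(t)A_2\big)\rho\big]+{\rm h.c.}
\label{3.7}
\end{equation}
The operators $A_a$ and $D_a$ are fixed linear combinations of $x$, $p$, $\tilde x$ and $\tilde p$. The preparation enters only through the initial value (\ref{2.13}). Since $A_a|\Psi\rangle=0$, equilibrium is a stationary solution from $t=0$ onward.

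The quantities (\ref{3.6}) are the drift coefficients of (\ref{1.1}) with the real function $G$ replaced by the complex function $c$. No separate diffusion coefficients are needed. In Refs.~\cite{sjg,kg} the same quantities govern $O\rho_{\rm eq}$, which has an operator on one side only and generates equilibrium correlation functions. That object is not a state. The partner is what allows operators to act on both sides.

The steps from (\ref{2.13}) to (\ref{3.5}) used only three facts. The vectors $e_a$ are independent, the $O_j$ act on the Fock space of their span, and $(U_te_a,e_b)$ is continuously differentiable. Hence (\ref{3.2}) and (\ref{3.5}) hold for any finite set of vectors with these properties. We use this freedom in Sections V and VI.

\section{General solution of the master equation}

On any interval $[0,t_1)$ free of zeros of $\Delta$, the change of variables $\eta'={\bf u}(t)^\dagger\eta$ is invertible and turns (\ref{3.3}) into $\partial N/\partial t=0$ at fixed $\eta'$. The solution for an arbitrary initial density matrix is therefore unique, and it is
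\begin{equation}
\chi(\eta;t)=\chi({\bf u}^\dagger\eta;0)\exp\Big\{-\frac12\eta^\dagger({\bf C}_0-{\bf M})\eta\Big\}.
\label{4.1}
\end{equation}
By Section II\,C, this expression gives the true state at all times, including those where $\Delta=0$. That derivation applies to any $\rho(0)$, preparable or not. It also shows that the map $\rho(0)\mapsto\rho(t)$ consists of attaching the state $|0_\perp\rangle$, evolving unitarily and taking a partial trace. The map is therefore completely positive and trace preserving.

For a real vector $\xi$ we have $\phi(\xi\cdot e)=\xi_1x+\xi_2p$. The Wigner function of the particle is thus
\begin{equation}
W(q,p;t)=\int\frac{d^2\xi}{(2\pi)^2}\,e^{-i(\xi_1q+\xi_2p)}\,
\chi({\bf u}^\dagger\xi;0)\,e^{-\frac12\xi\cdot{\bf R}\xi},\qquad
{\bf R}={\rm Re}({\bf C}_0-{\bf M})\ge0 ,
\label{4.2}
\end{equation}
where the real part is taken entry by entry. If $w$ has a density, ${\bf C}(t)\to0$ by the Riemann-Lebesgue lemma, and (\ref{4.1}) tends to the equilibrium characteristic function for every preparation.

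The solution of Ford and O'Connell follows from the same argument. Any Gaussian state of zero mean can take the place of $\rho_{\rm eq}$. One chooses vectors $e_a(t)$ whose scalar products are the correlations ${\bf C}(t,t')$ of $(x,p)$ at times $t$ and $t'$. If ${\bf C}_0={\bf C}(0,0)$ is invertible, the projection in Section II\,C again gives (\ref{4.1}), now with ${\bf u}={\bf C}(t,0){\bf C}_0^{-1}$ and with ${\bf C}(t,t)-{\bf uC}_0{\bf u}^\dagger$ in the exponent. Take the product of a mixed Gaussian state of the particle and the thermal state of the uncoupled bath. From it any uncorrelated state of the particle can be prepared. The solution of (\ref{2.2}) is $x(t)=m\dot Gx(0)+Gp(0)+X(t)$, where $X(t)=\int_0^tdt'\,G(t-t')F(t')$ is now uncorrelated with $x(0)$ and $p(0)$. Therefore
\begin{equation}
{\bf u}=\begin{pmatrix}m\dot G&G\\m^2\ddot G&m\dot G\end{pmatrix},
\label{4.3}
\end{equation}
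and ${\bf R}$ is the covariance matrix of $X$ and $m\dot X$. Because (\ref{4.3}) is real, ${\bf u}^\dagger\xi$ is real and the partner drops out of (\ref{4.2}). What remains is Eq.~(4.15) of Ref.~\cite{fo}. For the equilibrium state, in contrast, ${\bf u}$ is complex and the initial state of the partner affects the particle.

\section{The number of oscillators}

\subsection{One partner is necessary}

We first show that $S$, $\dot S$, $G$ and $\dot G$ are linearly independent on every interval $[0,t_0)$. Suppose that $y=a_1S+a_2\dot G+a_3\dot S+a_4G$ vanishes there. By (\ref{2.6}), the conditions $y(0)=\ddot y(0)=0$ read
\begin{equation}
a_1\overline{\varepsilon\,\omega^{-2}}+a_2=0,\qquad a_1\overline{\varepsilon}+a_2\overline{\omega^2}=0 .
\label{5.1}
\end{equation}
The function $\varepsilon\,\omega^{-2}$ is strictly decreasing, and $w$ is not concentrated at one point. Chebyshev's inequality for monotone functions then gives $\overline\varepsilon<\overline{\varepsilon\,\omega^{-2}}\cdot\overline{\omega^2}$, so $a_1=a_2=0$. If $a_3\neq0$, then $\ddot S$ is a constant multiple of $\dot G$ on the interval. Fixing the constant at $t=0$, we find
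\begin{equation}
\overline{\varepsilon\,(1-\cos\omega t)}=\overline\varepsilon\cdot\overline{(1-\cos\omega t)} .
\label{5.2}
\end{equation}
Divide by $t^2/2$ and let $t\to0$. Fatou's lemma gives $\overline{\varepsilon\,\omega^2}\le\overline\varepsilon\cdot\overline{\omega^2}$. This contradicts Chebyshev's inequality, since $\varepsilon$ is strictly increasing. Hence $a_3=0$, and then $a_4=0$.

Now (\ref{4.1}) gives the mean motion
\begin{equation}
\langle x(t)\rangle_{\rm pr}=2\,{\rm Re}\{c(t)\langle D_1\rangle_{\rm pr}-m\dot c(t)\langle D_2\rangle_{\rm pr}\}.
\label{5.3}
\end{equation}
For the preparable states proportional to $(|0\rangle+\gamma|1\rangle)\otimes(|0\rangle+\tilde\gamma|1\rangle)$, the two complex averages fill a neighborhood of zero. The mean motions therefore fill an open subset of a four-dimensional space of functions. Suppose that some master equation in $d$ phase space variables, one of them $x$, has a linear drift that is continuous near $t=0$ and independent of the preparation. Its mean motions lie in an affine space of dimension at most $d$, so $d\ge4$. \emph{Equation (\ref{3.7}) thus has the least possible number of variables.} This sharpens the negative result of Ref.~\cite{kg}, which concerns $d=2$.

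Nor is any part of $\rho(0)$ redundant. By the independence just proved, there are four times $t_i\in[0,t_0)$ for which the projections of $U_{t_i}e_1$ on $E$ span $E$ over the real numbers. The argument of Section II\,C then shows that the averages $\langle\exp i\sum_i\xi_ix(t_i)\rangle_{\rm pr}$, with $\xi_i$ real, determine $\chi(\eta;0)$ for all $\eta$. Different states of the pair always give different statistics for the motion of the particle.

\subsection{Existence for all times}

The coefficients of (\ref{1.1}) have the real denominator $\dot G^2-G\ddot G$. If it changes sign the equation has a pole, and no small change of the bath removes it. An example appears in Section VI\,B. Singularities of this kind are common in time-local equations, and one remedy is to use higher time derivatives \cite{hegde}. Our denominator $\Delta$ is complex, so a zero requires two real conditions on the single variable $t$. This leads to two results, proved in the Appendix.

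(i) \emph{Generically one partner suffices for all times.} Suppose that the support of $w$ has an accumulation point in $\omega>0$, as it does for any continuous bath. Let $I\subset(0,\infty)$ be a compact interval with that point in its interior. Consider the models whose spectral measures are proportional to $(1+\varphi)\,dw$, where $\varphi$ is continuous, vanishes outside $I$ and satisfies $\max|\varphi|<1$. At any given $T\ge0$, the set of $\varphi$ for which $\Delta$ has a zero in $t\ge0$ is meagre in the maximum norm. In particular, any zeros can be removed by an arbitrarily small change of the model.

(ii) \emph{For every model obeying (\ref{2.3}), four oscillators suffice for all times.} Let
\begin{equation}
r=\max_{t\ge0}\ \dim\ker{\bf C}(t)\ \in\{0,1,2\}.
\label{5.4}
\end{equation}
We allow ${\cal K}$ to be enlarged by modes that are not coupled to the system, which has no effect on the particle. Then one can adjoin $r$ time-independent vectors to $e_1$ and $e_2$ so that the enlarged matrix $\hat C_{ab}(t)=(U_te_a,e_b)$ is continuously differentiable and invertible for all $t\ge0$. Equation (\ref{3.5}) for these $2+r$ fixed oscillators then has continuous coefficients on the whole half line, and it holds for every preparation.

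No smaller enlargement of $E$ will do. If $\dot{\bf u}={\bf\Lambda u}$ with continuous ${\bf\Lambda}$, then ${\bf u}$, and with it $\hat{\bf C}$, is always invertible. The first two columns of $\hat{\bf C}$ then have rank two. If $r'$ vectors were adjoined, deleting the corresponding rows leaves ${\bf C}(t)$ and lowers the rank by at most $r'$. Hence $r'\ge r$.

The value $r=2$ does occur. At $T=0$ take four normal modes, with frequencies $\omega_0$, $2\omega_0$, $3\omega_0$, $4\omega_0$ and weights in $\nu$ proportional to $1,3,3,1$. Then $c\propto e^{-i\omega_0t}(1+e^{-i\omega_0t})^3$, and ${\bf C}(\pi/\omega_0)=0$.

\section{Examples}

\subsection{Decoherence of an arbitrary preparation}

Ford and O'Connell measured decoherence by the attenuation of the fringes between two Gaussian packets. With (\ref{4.2}) we can ask when the negative values of the Wigner function have disappeared for all initial states at once. For uncorrelated initial states this question was treated by Di\'osi and Kiefer \cite{dk} and by Eisert \cite{eisert}, whose smoothing argument we use. For the entangled states the answer is as follows. \emph{The Wigner function of the particle at time $t$ is nonnegative for every preparation if and only if}
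\begin{equation}
{\bf C}(t){\bf C}_0^{-1}{\bf C}(t)^\dagger\le
\begin{pmatrix}\langle x^2\rangle&0\\0&\langle p^2\rangle\end{pmatrix}.
\label{6.1}
\end{equation}

To prove this, define operators $Y_1$ and $Y_2$ of the pair by $\xi\cdot Y=\phi(({\bf u}^\dagger\xi)\cdot e)$. Their commutator is $[Y_1,Y_2]=2i\delta$, with $\delta={\rm Im}\,M_{12}$. By (\ref{4.2}), $W$ is the Wigner function of $(Y_1,Y_2)$ in the state $\rho(0)$, convolved with a Gaussian of covariance ${\bf R}$. The inequality (\ref{6.1}) says that ${\bf R}-i\,{\rm Im}\,{\bf M}\ge0$. Since ${\bf R}\ge0$, this is equivalent to $\det{\bf R}\ge\delta^2$.

If $\delta=0$, the condition holds. Also $Y_1$ and $Y_2$ then have a true joint distribution, so $W\ge0$. If $\delta\neq0$, they form a canonical pair with $2|\delta|$ in place of $\hbar$. When $\det{\bf R}\ge\delta^2$ the Gaussian is itself the Wigner function of a state. The convolution is then proportional to the trace of a product of two density matrices, and is nonnegative.

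Suppose finally that $\det{\bf R}<\delta^2$, and yet $W\ge0$ for every preparation. The value of $W$ at a point is continuous in $\rho(0)$ in trace norm, and the preparable states are dense. So $W\ge0$ for every state of the pair. Further smoothing preserves positivity, so we may increase ${\bf R}$ slightly to make it invertible. After a linear change of variables with unit determinant, ${\bf R}$ is $R$ times the unit matrix, with $0<R<|\delta|$. Put the mode $(Y_1,Y_2)$ in the first excited state of $Y_1^2+Y_2^2$. Then
\begin{equation}
W(0,0)=\int\frac{d^2\xi}{(2\pi)^2}\,(1-|\delta|\,\xi^2)\,e^{-(|\delta|+R)\xi^2/2}
=\frac{R-|\delta|}{2\pi(R+|\delta|)^2}<0 .
\label{6.2}
\end{equation}
This contradiction completes the proof.

When $w$ has a density, the left side of (\ref{6.1}) tends to zero. There is then a finite time, the same for all preparations, after which no negativity remains. This is so even at $T=0$.

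\subsection{Free particle}

We now let $K\to0$. Since $\alpha(z)$ converges, $w$ converges weakly, and by (\ref{2.5}) its second moment converges as well. The functions $\dot c$, $\ddot c$ and $\dddot c$ are averages of continuous functions bounded by a multiple of $1+\omega^2$. They therefore converge, uniformly on bounded time intervals.

Meanwhile $\langle x^2\rangle\to\infty$. For $T>0$ this follows from $\langle x^2\rangle\ge kT/K$. For $T=0$ we assume that $\overline{\omega^{-1}}=\infty$ in the limiting measure, which is the case when the bath is Ohmic at low frequency. As $c-\langle x^2\rangle$ stays bounded, $c/\langle x^2\rangle\to1$ and $\Delta/\langle x^2\rangle\to-\ddot c$.

To take the limit of (\ref{3.7}), we describe the pair by $x$ and the operators
\begin{equation}
\Pi=p+\theta\tilde p,\qquad B=A_2+\frac{i\hbar}{2\langle x^2\rangle}A_1 .
\label{6.3}
\end{equation}
Here $[x,\Pi]=i\hbar$ and $[B,B^\dagger]=\theta^2\langle p^2\rangle$, while $B$ commutes with $x$ and $\Pi$. In these variables $D_2=B/\theta^2\langle p^2\rangle$ and $D_1=(A_1-\frac{i\hbar}2D_2)/\langle x^2\rangle$. In the limit $\theta\to1$ and $A_2\to B+\Pi/2$, and both $D_1$ and $A_1/\langle x^2\rangle$ tend to $i\Pi/\hbar$. Wherever $\ddot c\neq0$ we obtain
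\begin{equation}
\dot\rho=-\frac i{m\hbar}[\Pi,A_2\rho]
+\frac1{\langle p^2\rangle\,\ddot c}\Big[B^\dagger,\Big\{\frac{im}\hbar(\ddot c^{\,2}-\dot c\,\dddot c)\,\Pi+\dddot c\,A_2\Big\}\rho\Big]+{\rm h.c.}
\label{6.4}
\end{equation}
This equation does not contain $x$. It is invariant under the translations generated by $\Pi$, which shift $x$ and leave $p=\Pi+B+B^\dagger$ unchanged. The drift toward the origin found for the uncoupled initial state is therefore absent.

Consider the single relaxation time model of Ref.~\cite{fo}, with $\mu(t)=(\zeta/\tau)e^{-t/\tau}$. Its Green function satisfies $m\tau\ddot G+m\dot G+\zeta G=1$. With $\omega_1^2=\zeta/m\tau-1/4\tau^2$ we find
\begin{equation}
\ddot G=-\frac\zeta{m^2}\,e^{-t/2\tau}\frac{\sin\omega_1t}{\omega_1\tau},\qquad
m^2(\dot G^2-G\ddot G)=e^{-t/\tau}+e^{-t/2\tau}\frac{\sin\omega_1t}{\omega_1\tau}.
\label{6.5}
\end{equation}
If $4\zeta\tau\le m$, then ${\rm Im}\,\ddot c=-\hbar\ddot G/2$ has no zero for $t>0$. Since $\ddot c(0)\neq0$, equation (\ref{6.4}) is regular at all times and temperatures.

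If $4\zeta\tau>m$, the second expression in (\ref{6.5}) changes sign infinitely often, so the Hu-Paz-Zhang equation has infinitely many poles at every temperature. Equation (\ref{6.4}) can be singular only at $t_n=n\pi/\omega_1$, and only if $\ddot S(t_n)=0$. Now $-m\ddot S(t_n)=\overline{\varepsilon\cos\omega t_n}$ is analytic in $T>0$. Because $|\varepsilon-kT|\le\hbar\omega/2$, it differs by a bounded amount from $kT\,m\dot G(t_n)=(-1)^nkT\,e^{-t_n/2\tau}$, so it does not vanish identically. Hence (\ref{6.4}) is regular for all times, except at a set of temperatures that is at most countable.

\subsection{Slits in an Ohmic bath}

For the strictly Ohmic bath, $\tilde\mu=\zeta$, the variance $\langle p^2\rangle$ is infinite and $e_2$ is not in ${\cal K}$. But $c$ is still continuously differentiable. If the preparation is a position measurement, $O=\psi(x)$ with $\psi$ bounded and square integrable, we may use $e_1$ alone. There is then one oscillator, with $A_1=x/2+i\langle x^2\rangle\Pi/\hbar$. Its initial wave function is proportional to $\psi(x)e^{-x^2/4\langle x^2\rangle}$, and (\ref{3.5}) reads
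\begin{equation}
\dot\rho=\frac{\dot c}{c\,\langle x^2\rangle}[A_1^\dagger,A_1\rho]+{\rm h.c.}
\label{6.6}
\end{equation}
Karrlein and Grabert \cite{kg} gave a different equation for such preparations, but its coefficients contain $\langle p^2\rangle$ and are infinite here.

Let $K\to0$ as before. Convergence of $\dot c$ needs only the weak convergence of $w$. The initial wave function becomes $\psi$, and $\dot c=-\frac12(\dot s+i\hbar\dot G)$, where $s(t)=\langle[x(t)-x(0)]^2\rangle$. The result is
\begin{equation}
\dot\rho=-\frac{i\dot G}{2\hbar}[\Pi^2,\rho]-\frac{\dot s}{2\hbar^2}[\Pi,[\Pi,\rho]],
\label{6.7}
\end{equation}
with
\begin{equation}
\dot G=\frac{e^{-\zeta t/m}}m,\qquad
\dot s=\frac{2\hbar\zeta}\pi\int_0^\infty d\omega\,\frac{\coth(\hbar\omega/2kT)}{m^2\omega^2+\zeta^2}\,\sin\omega t .
\label{6.8}
\end{equation}
The integral is finite at every $T\ge0$. It is also nonnegative for $t\ge0$, being the sine transform of a positive decreasing function. Thus (\ref{6.7}) is an exact, translation invariant equation of Lindblad form, with the zero-point oscillations retained and no cutoff.

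Its solution is free Schr\"odinger evolution for a time $mG(t)$, followed by a Gaussian random displacement of variance $s(t)$. A Gaussian packet of width $\sigma$ therefore keeps its center and acquires the variance $\sigma_t^2=\sigma^2+\hbar^2G^2/4\sigma^2+s$. For two such packets a distance $d$ apart, the Gaussian integrals give the fringe attenuation $\exp\{-sd^2/8\sigma^2\sigma_t^2\}$. These are the known results of the method of successive measurements \cite{flo01}, the first also obtained by functional integration \cite{hakim}. Their recovery from a master equation is a check on the construction.

\section{Concluding remarks}

A derivation of a master equation needs some division of the system for which the initial state is a product. That division need not be the one between particle and bath. For the states prepared from equilibrium, moving one oscillator across the dividing line is enough. The result is an equation as explicit as that of Hu, Paz and Zhang, with a solution as explicit as that of Ford and O'Connell, which holds when the particle is entangled with its bath at all times.

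The limits of the result should be stated. It concerns linear systems. At $T=0$ the partner is an actual mode of the bath, but at $T>0$ it lies partly in the thermofield copy. The extra oscillators of Section V\,B are likewise auxiliary, and are obtained from a genericity argument, not a formula. Complete positivity refers to the map from time zero to time $t$. We have shown the instantaneous rate to be nonnegative only for (\ref{6.7}). Finally, a second operation at a later time requires further oscillators. Any finite sequence of operations completed by $t=0$ is covered by including in $E$ the vectors $U_{t_i}e_a$ for the times $t_i$ at which they were performed.

\appendix

\section{Removal of the singular times}

We use the following special case of the transversality density theorem (Ref.~\cite{ar}, Theorem 19.1). Let ${\cal A}$ be a nonempty open subset of a separable real Banach space, ${\cal X}$ an open subset of $\mathbb R^d$, and $\Phi:{\cal A}\times{\cal X}\to\mathbb R^{d'}$ a continuously differentiable map, with $d'>d$. Suppose that at every zero of $\Phi$ the derivative with respect to the parameter in ${\cal A}$ is onto. Then the parameters for which $\Phi$ has a zero in ${\cal X}$ form a meagre set. By Baire's theorem, the complement of a finite union of such sets is dense in ${\cal A}$.

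\subsection{Generic models}

We first note that every probability measure $w$ with finite moments (\ref{2.5}) belongs to a model of the form (\ref{2.1}). The right side of (\ref{2.4}) is a Stieltjes function of $-z^2$, and the reciprocal of a nonzero Stieltjes function is a complete Bernstein function (Ref.~\cite{ssv}, Theorem 7.3). That is,
\begin{equation}
\frac1{\alpha(z)}=K-mz^2-z^2\int\frac{d\Sigma(\omega)}{\omega^2-z^2}
\label{A1}
\end{equation}
for some positive measure $\Sigma$, which plays the part of $\sum_jm_j\omega_j^2\delta_{\omega_j}$. So the measures in statement (i), and that in the example with $r=2$, are admissible.

Normalizing $(1+\varphi)\,dw$ multiplies $c$ by a constant and does not move the zeros of $\Delta$, so we omit the normalization. At $t=0$ there is no zero. For $t>0$ a zero means that $\Phi={\bf C}(t)v$ vanishes for a complex vector of the form $v=(1,v_2)$ or $v=(v_1,1)$. In either case $d=3$ and $d'=4$, and $\Phi$ is continuously differentiable. By (\ref{2.9}), the linear map from $(c,\dot c,\ddot c)\in\mathbb C^3$ to ${\bf C}v\in\mathbb C^2$ is onto. It remains to show that variations of $\varphi$ produce arbitrary variations of $(c,\dot c,\ddot c)$ at the given $t>0$.

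Suppose they do not. Then there are complex numbers $\gamma_0,\gamma_1,\gamma_2$, not all zero, such that ${\rm Re}\{\gamma_0c+\gamma_1\dot c+\gamma_2\ddot c\}$ is independent of $\varphi$. With $Q(\omega)=\gamma_0-i\gamma_1\omega-\gamma_2\omega^2$, this means that
\begin{equation}
{\rm Re}\big\{Q(\omega)e^{-i\omega t}+e^{-\hbar\omega/kT}Q(-\omega)e^{i\omega t}\big\}=0
\label{A2}
\end{equation}
on the support of $w$ in the interior of $I$. At $T=0$ the second term is absent. The left side is real analytic and its zeros accumulate, so it vanishes for all $\omega>0$. Therefore ${\rm Re}\{Q(\omega)e^{-i\omega t}\}\to0$ as $\omega\to\infty$. For $t>0$ and a nonzero polynomial $Q$ this is impossible. The theorem now gives statement (i).

\subsection{Arbitrary models}

For $r=0$ there is nothing to prove, so let $r=1$ or $2$. First add $r$ uncoupled modes of any fixed frequency to ${\cal K}$, so that its dimension is at least $2+r$. Let ${\cal D}$ be the space of vectors $g$ in this enlarged ${\cal K}$ for which the norm $\|(1+|\omega|)^{1/2}g\|$ is finite. It contains $g_1=e_1$ and $g_2=e_2$ by (\ref{2.5}), and it is invariant under $U_t$. The function $(U_tf,g)$ is continuously differentiable in $(t,f,g)\in\mathbb R\times{\cal D}\times{\cal D}$.

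Next add $r$ uncoupled continua, each a copy of $L^2(\mathbb R)$ on which $U_t=e^{i\omega t}$. For $a=3,\dots,2+r$ put $e_a=g_a\oplus h_a$. Here $g_a\in{\cal D}$, each $h_a$ lies in its own continuum, and $|h_a|^2$ is the normal density with mean $\beta_a$ and variance $\kappa_a>0$. Then
\begin{equation}
\hat C_{ab}(t)=(U_tg_a,g_b)+
\begin{cases}e^{-i\beta_at-\kappa_at^2/2},&a=b\ge3,\\0,&\text{otherwise.}\end{cases}
\label{A3}
\end{equation}
Let ${\cal A}$ be the set of parameters $(g_a,\beta_a,\kappa_a)_{a\ge3}$ for which $g_1,\dots,g_{2+r}$ are linearly independent. It is open and nonempty. For these parameters $\hat{\bf C}(0)$ is the Gram matrix of independent vectors, and so is invertible. We must exclude $\hat{\bf C}(t)v=0$ for $t>0$ and $v\neq0$. There are two cases.

In the first case $v_b\neq0$ for some $b\ge3$. Normalize $v_b=1$ and take $\Phi=\hat{\bf C}(t)v$, a function of $t$ and the other components of $v$. Then $d=2r+3$ and $d'=2r+4$. A variation $\delta g_b$ changes the components $\Phi_a$ with $a\neq b$ by $(U_tg_a,\delta g_b)$. These changes are arbitrary, because the $U_tg_a$ are independent vectors of ${\cal D}$. Variations of $\beta_b$ and $\kappa_b$ change only $\Phi_b$, by
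\begin{equation}
-\big(it\,\delta\beta_b+\tfrac12t^2\delta\kappa_b\big)\,e^{-i\beta_bt-\kappa_bt^2/2},
\label{A4}
\end{equation}
which for $t>0$ is an arbitrary complex number. The derivative is therefore onto.

In the second case only $v_1$ and $v_2$ can differ from zero. Then $(v_1,v_2)$ lies in the kernel of ${\bf C}(t)$, and in addition
\begin{equation}
\Phi_a\equiv(U_tg_a,\,v_1e_1+v_2e_2)=0,\qquad a=3,\dots,2+r .
\label{A5}
\end{equation}
These are $d'=2r$ real equations. Their derivative with respect to the $g_a$ is onto, since $v_1e_1+v_2e_2\neq0$. If $r=2$, we normalize $v_1$ or $v_2$ to unity and have $d=3<4$. If $r=1$, the matrix ${\bf C}(t)$ never vanishes. On the open set of times where its row $j$ is nonzero, any vector in its kernel is a multiple of $(C_{j2},-C_{j1})$. Inserting this continuously differentiable vector in (\ref{A5}) leaves $t$ as the only unknown, so $d=1<2$.

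In each of these finitely many cases the theorem excludes a meagre set of parameters. For all the remaining parameters, which are dense in ${\cal A}$, the matrix $\hat{\bf C}(t)$ is invertible for every $t\ge0$. This proves statement (ii).

\end{document}
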